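\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[A vanishing criterion for a generalized $q$-Dyson constant term]
{A recursion and a vanishing criterion for a symmetric function generalization of the $q$-Dyson constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2021, Zhou introduced a symmetric function generalization $D_{v,\lambda}(a)$ of the $q$-Dyson constant term and evaluated it for $v\preceq\lambda$, where $\preceq$ is an order of lexicographic type.
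In this paper we remove this restriction. We give a recursion which determines $D_{v,\mu}(a)$ for every integer vector $v$ and every weak composition $\mu$.
It yields a vanishing criterion, stated in terms of permutations, which strictly contains Zhou's.
We prove that this is the strongest vanishing criterion invariant under dilation and translation of $(v,\mu)$, and that it is necessary and sufficient when $v-\mu$ is generic and small compared with the entries of $v$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

In 1975, Andrews \cite{andrews} conjectured the value of the constant term of the $q$-Dyson product
\[
\Delta(a):=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}.
\]
Here $a=(a_1,\dots,a_n)$ has nonnegative integer entries and $(z)_k:=\prod_{j=0}^{k-1}(1-q^jz)$. His conjecture reads
\begin{equation}\label{q-Dyson}
\CT_x\Delta(a)=M(a):=\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
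\end{equation}
It was settled by Zeilberger and Bressoud \cite{ZB} in 1985. Shorter proofs are due to Gessel and Xin \cite{GX}, K\'arolyi and Nagy \cite{KN}, and Cai \cite{cai}.

Write $h_r$ for the $r$th complete symmetric function, and $x^{(a)}$ for the alphabet with letters $q^jx_i$, where $1\leq i\leq n$ and $0\leq j<a_i$. In 2000, Kadell \cite{kadell} began the study of the constant terms
\[
\widetilde D_{v,\lambda}(a):=\CT_x x^{-v}\Delta(a)\prod_{i\geq1}h_{\lambda_i}\big(x^{(a)}\big),
\]
where $v\in\mathbb Z^n$ and $\lambda$ is a partition. His orthogonality conjecture, which concerns $\lambda=(r)$, was proved by K\'arolyi, Lascoux and Warnaar \cite{KLW}. Cai \cite{cai} showed that $\widetilde D_{v,\lambda}(a)=0$ unless the decreasing rearrangement $v^+$ of $v$ dominates $\lambda$. Recursions for $\widetilde D_{v,v^+}(a)$ were found by Zhou \cite{Zhou1,Zhou2}. Huang, Jiang and Zhou \cite{HJZ} have recently extended both the vanishing and the recursive results to a $q$-Dyson product with two groups of variables.

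In 2021, Zhou \cite{Zhou} modified Kadell's definition so as to obtain a product formula. Let $x_i^{(a)}$ be the alphabet $x^{(a)}$ enlarged by the letter $x_i/q$, and put
\begin{equation}\label{def-D}
D_{v,\mu}(a):=\CT_x x^{-v}\Delta(a)\prod_{i=1}^nh_{\mu_i}\big(x_i^{(a)}\big).
\end{equation}
Write $v\prec\lambda$ if there is an index $i$ such that $v_j=\lambda_j$ for $j<i$, $v_i<\lambda_i$, and $v_j\leq\lambda_i$ for $j>i$.

\begin{thm}[Zhou {\cite[Theorem 1.1]{Zhou}}]\label{thm-Zhou}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition. Then $D_{v,\lambda}(a)=0$ for $v\prec\lambda$, and
\[
D_{\lambda,\lambda}(a)=\prod_{i=1}^nq^{-\lambda_i}\qbinom{a_i+\cdots+a_n+\lambda_i}{a_i}.
\]
\end{thm}

For other $v$, all that we have found in the literature are the examples in \cite[Section 5]{Zhou}. For $\lambda=(4,3,0)$, the constant term vanishes at $v=(0,5,2)$ and $v=(5,0,2)$, but not at the other four rearrangements of $(5,2,0)$.

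In this paper we treat all \emph{pairs} $(v,\mu)$, by which we mean that $v\in\mathbb Z^n$ and that $\mu$ is a weak composition with $n$ entries and the same sum as $v$. Our first result, Theorem~\ref{thm-rec} below, is an explicit recursion in $n$ which determines $D_{v,\mu}(a)$ for every pair. It leads to the following notion. For $\sigma\in\mathfrak S_n$ and $1\leq k\leq n$, put
\begin{equation}\label{def-b}
m_k:=\min\{\sigma(k),\dots,\sigma(n)\},\qquad
b_k(\sigma):=\sum_{j<k}\big(v_{\sigma(j)}-\mu_{\sigma(j)}\big)+v_{\sigma(k)}-\mu_{m_k}.
\end{equation}
We call $\sigma$ \emph{admissible} for $(v,\mu)$ if $b_k(\sigma)\geq0$ for all $k$, with strict inequality whenever $\sigma(k)\neq m_k$. A pair is \emph{admissible} if it has an admissible permutation.

\begin{thm}\label{thm-van}
If the pair $(v,\mu)$ is not admissible, then $D_{v,\mu}(a)=0$ for all $a$.
\end{thm}

This contains the vanishing part of Theorem~\ref{thm-Zhou}, and among the six rearrangements above it selects exactly the two that vanish. Admissibility cannot be replaced by the dominance order: we show in Example~\ref{ex-dom} that the analogue of Cai's theorem is false for $D_{v,\lambda}(a)$.

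Our next theorem concerns the converse. We call a pair \emph{stable} if
\begin{equation}\label{stable}
v_m\geq\sum_{l>m}\max\{\mu_l-v_l,0\}\qquad\text{for $1\leq m\leq n$.}
\end{equation}
We call it \emph{generic} if $\sum_{i\in I}(v_i-\mu_i)\neq0$ for every nonempty proper subset $I$ of $\{i\mid v_i\neq\mu_i\}$. For integers $K\geq1$ and $c\geq0$, let $Kv+c$ be the vector with entries $Kv_i+c$. The map
\begin{equation}\label{affine}
(v,\mu)\mapsto(Kv+c,K\mu+c)
\end{equation}
multiplies each $b_k(\sigma)$ by $K$, so it does not affect admissibility. For fixed $K$, the image of a pair is stable for all large $c$.

\begin{thm}\label{thm-conv}
Let $(v,\mu)$ be a pair.
\begin{enumerate}
\item Suppose that $(v,\mu)$ is admissible. Then the following holds for all $K\geq1$ with at most $n/2$ exceptions: whenever $(Kv+c,K\mu+c)$ is stable, $D_{Kv+c,K\mu+c}(a)\neq0$ for some $a$.
\item If $(v,\mu)$ is admissible, stable and generic, then $D_{v,\mu}(a)\neq0$ for some $a$.
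\item If $v_1+\cdots+v_k\geq\mu_1+\cdots+\mu_k$ for all $k$, or if $\mu_1=0$, then $D_{v,\mu}(a)\neq0$ for some $a$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm-van} and part (1) together characterize admissibility.

\begin{cor}\label{cor-opt}
A pair $(v,\mu)$ is not admissible if and only if $D_{Kv+c,K\mu+c}(a)=0$ for all $K\geq1$, all $c\geq0$ and all $a$.
\end{cor}

Thus every vanishing condition which is preserved by \eqref{affine}, as the condition $v\prec\lambda$ is, follows from Theorem~\ref{thm-van}. We expect part (2) of Theorem~\ref{thm-conv} to hold for all admissible pairs, but we have not proved this. For Cai's theorem, the corresponding converse was suggested in \cite{Zhou1} on the basis of computations in two variables.

The starting point of our proofs is the partial fraction method of Cai \cite{cai}, in the form of Zhou's splitting formula \cite{Zhou}. Most terms of that formula do not contribute in the range of Theorem~\ref{thm-Zhou}. We observe that they are again combinations of constant terms of type \eqref{def-D}, provided that $\mu$ is allowed to be a weak composition. For the converse, we regard the $q^{a_i}$ as independent variables, let $q$ tend to infinity, and identify a lowest order coefficient of the limit with a signed count of forests.

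The paper is arranged as follows. Section~\ref{sec-not} fixes the notation. The recursion is derived in Section~\ref{sec-rec} and used in Section~\ref{sec-van} to prove Theorem~\ref{thm-van}. In Section~\ref{sec-lim} we compute the limit $q\to\infty$, and in Section~\ref{sec-conv} we prove Theorem~\ref{thm-conv}. Section~\ref{sec-ex} contains examples.

\section{Basic notation}\label{sec-not}

We write $[n]:=\{1,\dots,n\}$, and $e_i$ for the $i$th unit vector. The number $\chi(P)$ is $1$ if the statement $P$ holds and $0$ otherwise, and $[z^k]f$ is the coefficient of $z^k$ in $f$. For a sequence $v$ and a set $I$ of indices, put $v(I):=\sum_{i\in I}v_i$, and let $|v|$ be the sum of all entries. The $q$-binomial coefficient $\qbinom{N}{k}$ is $(q^{N-k+1})_k/(q)_k$ for $k\geq0$ and is $0$ for $k<0$.

Let $v^{(i)}$ be $v$ with its $i$th entry deleted. We also need the variant
\[
\mu^{[1]}:=\mu^{(1)},\qquad
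\mu^{[i]}:=(\mu_i,\mu_2,\dots,\mu_{i-1},\mu_{i+1},\dots,\mu_n)\quad\text{for $i>1$.}
\]
The entries of both $v^{(i)}$ and $\mu^{[i]}$ are indexed by $[n]\setminus\{i\}$. We set $D_{v,\mu}(a)=1$ for $n=0$, and $D_{v,\mu}(a)=0$ if $\mu$ has a negative entry.

Throughout,
\[
t_i:=q^{a_i},\qquad T:=t_1\cdots t_n,\qquad T_i:=T/t_i.
\]
We use three forms of the $q$-binomial theorem. For an integer $N\geq0$ and $A=q^N$,
\begin{equation}\label{qbin1}
(z)_N=\sum_{k\geq0}\frac{(A-1)(A-q)\cdots(A-q^{k-1})}{(q)_k}z^k,\qquad
\frac1{(z)_N}=\sum_{k\geq0}\frac{(A)_k}{(q)_k}z^k,
\end{equation}
and
\begin{equation}\label{qbin2}
\sum_{k=0}^N\frac{z^k}{(q^{-k})_k(q)_{N-k}}=\frac{(qz)_N}{(q)_N}.
\end{equation}
We will often regard $t_1,\dots,t_n$ as indeterminates. Expressions such as $(z)_{a_i}$ and $(z)_{a_i+a_l}$ are then defined by \eqref{qbin1}, with $A=t_i$ and $A=t_it_l$ respectively.

Let $\sigma\in\mathfrak S_n$. A position $k$ is \emph{terminal} if $\sigma(k)=m_k$. Cutting $[n]$ after each terminal position divides it into intervals, which we call the \emph{blocks} of $\sigma$. A block is \emph{long} if it has at least two elements, and $\ell(\sigma)\leq n/2$ denotes the number of long blocks. The values of $\sigma$ on a block form a word which ends with its least letter. Conversely, take words of this kind which together use each element of $[n]$ once, and concatenate them in increasing order of their last letters. The result is a permutation whose blocks carry the given words. This is a form of Foata's fundamental correspondence.

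\section{A recursion for $D_{v,\mu}(a)$}\label{sec-rec}

The next lemma is Zhou's splitting formula \cite[Lemma 3.2]{Zhou}, rewritten so that the sums over $j$ can be evaluated. We include a proof.

\begin{lem}\label{lem-split}
For $i\in[n]$ and $-\chi(i=1)\leq j\leq a_i-1$, the rational function
\[
P_{ij}:=\prod_{l\neq i}
\frac{\big(q^{\chi(l<i)}x_i/(t_lx_l)\big)_{a_i+a_l}}{\big(q^{j+1}x_i/(t_lx_l)\big)_{a_l+\chi(l=1)}}
\]
is a polynomial in $x_i$. Let $\Delta_i$ be the product of the factors of $\Delta(a)$ which do not involve $x_i$. Then, for $r\geq0$,
\begin{multline}\label{split}
h_r\big(x_1^{(a)}\big)\Delta(a)=
x_1^r\Delta_1\sum_{j=-1}^{a_1-1}\frac{q^{jr}T_1^{j+1}P_{1j}}{(q^{-j-1})_{j+1}(q)_{a_1-1-j}}\\
-\sum_{i=2}^n\frac{qx_i^{r+1}}{x_1}\,t_{i+1}\cdots t_n\,\Delta_i
\sum_{j=0}^{a_i-1}\frac{q^{j(r+1)}T_i^{j}P_{ij}}{(q^{-j})_{j}(q)_{a_i-1-j}}.
\end{multline}
\end{lem}

\begin{proof}
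Fix $l\neq i$ and put $z=x_i/x_l$. The numerator of the $l$th factor of $P_{ij}$ is the product of $1-q^kz$ over $\chi(l<i)-a_l\leq k\leq\chi(l<i)+a_i-1$. Its denominator is the same product over $j+1-a_l\leq k\leq j+\chi(l=1)$. The second range lies in the first, which proves the first claim.

For a nonempty alphabet $Z$ of distinct letters, partial fraction decomposition gives
\[
h_r(Z)=\sum_{\xi\in Z}\xi^r\prod_{\eta\in Z\setminus\{\xi\}}(1-\eta/\xi)^{-1}.
\]
Take $Z=x_1^{(a)}$ and $\xi=q^jx_i$. The letters $\eta$ proportional to $x_i$ give the denominators displayed in \eqref{split}. The letters $x_l,\dots,q^{a_l-1}x_l$ give $1/(q^{-j}/z)_{a_l}$. The part of $\Delta(a)$ involving both $x_i$ and $x_l$ is $(z)_{a_i}(q/z)_{a_l}$ for $l>i$, and $(1/z)_{a_l}(qz)_{a_i}$ for $l<i$. By the identity $(w)_N=(-w)^Nq^{\binom N2}(q^{1-N}/w)_N$, its quotient by $(q^{-j}/z)_{a_l}$ is
\[
t_l^{\,j+\chi(l>i)}\frac{(q^{\chi(l<i)}z/t_l)_{a_i+a_l}}{(q^{j+1}z/t_l)_{a_l}}.
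\]
For $i>1$ there remains the letter $x_1/q$, which contributes $-q^{j+1}z/(1-q^{j+1}z)$ with $z=x_i/x_1$. Multiplying these factors together proves \eqref{split}.
\end{proof}

To state the recursion, fix $r\geq0$ and $i\in[n]$. Let $z$, $u=(u_l)_{l\neq i}$ and $y=(y_l)_{l\neq i}$ be variables. Define polynomials $g_{ip}$ in $u$ and a series $G_i$ by
\[
\sum_{p\geq0}g_{ip}z^p:=\prod_{l\neq i}\frac1{(zu_l/t_l)_{a_l+\chi(l=1)}},\qquad
G_i(z):=\sum_{p\geq0}\frac{(qT)_{r+p}}{(qT_i)_{r+p+\chi(i>1)}}\,g_{ip}z^p.
\]
Then put
\begin{subequations}\label{def-Q}
\begin{align}
Q_1&:=q^{-r}G_1(z)\prod_{l\neq1}\frac{(zu_l/t_l)_{a_1+a_l}}{(zy_l)_{a_1}},\\
Q_i&:=(1-t_i)t_{i+1}\cdots t_n\,\frac{z(y_1-qu_1)}{1-zy_1/q}\,G_i(qz)
\prod_{l\neq i}\frac{(q^{\chi(l<i)}zu_l/t_l)_{a_i+a_l}}{(zy_l)_{a_i}}\quad\text{for $i>1$.}
\end{align}
\end{subequations}
Each $Q_i$ is a power series in $z$, and $[z^e]Q_i$ is a homogeneous polynomial of degree $e$ in $u$ and $y$.

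\begin{thm}\label{thm-rec}
Put $\cD_{v,\mu}(t):=D_{v,\mu}(a)/M(a)$. For every pair $(v,\mu)$ with $n\geq1$, and with $r=\mu_1$,
\begin{equation}\label{rec}
\cD_{v,\mu}(t)=\sum_{i=1}^n\sum_{\alpha,\beta}
\Big([z^{v_i-r}u^\alpha y^\beta]Q_i\Big)\,
\cD_{v^{(i)}+\alpha,\,\mu^{[i]}-\beta}\big(t^{(i)}\big).
\end{equation}
The inner sum is over weak compositions $\alpha,\beta$ indexed by $[n]\setminus\{i\}$ such that $|\alpha|+|\beta|=v_i-r$.
\end{thm}

\begin{proof}
In the $i$th term of \eqref{split}, put $z=x_i$ and $u_l=1/x_l$. Since $P_{ij}$ is a polynomial in $z$, it equals its Taylor series:
\[
P_{ij}=\prod_{l\neq i}\big(q^{\chi(l<i)}zu_l/t_l\big)_{a_i+a_l}\cdot\sum_{p\geq0}q^{(j+1)p}g_{ip}z^p.
\]
For fixed $p$ we sum over $j$ by \eqref{qbin2}, and use $M(a)/M(a^{(i)})=(qT_i)_{a_i}/(q)_{a_i}$. For $i=1$ the sum is
\[
q^{-r}\frac{(q^{r+p+1}T_1)_{a_1}}{(q)_{a_1}}
=q^{-r}\frac{M(a)}{M(a^{(1)})}\,\frac{(qT)_{r+p}}{(qT_1)_{r+p}}.
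\]
For $i>1$ and $a_i>0$ it is
\[
q^p\frac{(q^{r+p+2}T_i)_{a_i-1}}{(q)_{a_i-1}}
=q^p(1-t_i)\frac{M(a)}{M(a^{(i)})}\,\frac{(qT)_{r+p}}{(qT_i)_{r+p+1}}.
\]
The right-hand side is also correct for $a_i=0$, when the sum is empty.

It remains to multiply by $\prod_{l\geq2}h_{\mu_l}(x_l^{(a)})$. In the $i$th term we mark the $l$th factor by $y_l$ if $l\neq i$, and we mark the $i$th factor by $y_1$ if $i>1$. The product is then the coefficient of $y^{\mu^{[i]}}$ in
\[
\Omega_i\,\bigg(\frac{1-x_1y_1/q}{1-zy_1/q}\bigg)^{\chi(i>1)}\prod_{l\neq i}\frac1{(zy_l)_{a_i}},
\qquad\text{where}\quad
\Omega_i:=\prod_{l\neq i}\frac{1}{(1-x_ly_l/q)\prod_{k\neq i}(x_ky_l)_{a_k}}.
\]
As $-qzu_1(1-x_1y_1/q)=z(y_1-qu_1)$, we arrive at
\[
D_{v,\mu}(a)=\sum_{i=1}^n\frac{M(a)}{M(a^{(i)})}\,\big[x^vy^{\mu^{[i]}}\big]\,z^rQ_i\,\Delta_i\Omega_i.
\]
The series $\Delta_i\Omega_i$ does not involve $x_i$, and by \eqref{def-D} its coefficient of $x^{v'}y^{\mu'}$ is $D_{v',\mu'}(a^{(i)})$. This gives \eqref{rec}.
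\end{proof}

If $v_i\leq\mu_1$ for all $i$, only the constant term of $Q_1$ can contribute to \eqref{rec}. This special case is \cite[Lemma 4.2]{Zhou}, from which Theorem~\ref{thm-Zhou} follows.

From now on, $\cD_{v,\mu}(t)$ denotes the rational function of $q,t_1,\dots,t_n$ defined by \eqref{rec}. Apart from a monomial, its denominator is a product of factors $1-q^k\prod_{l\in R}t_l$ with $k\geq1$ and $R\subsetneq[n]$. It can therefore be evaluated at every point $t=(q^{a_1},\dots,q^{a_n})$, and its value there is $D_{v,\mu}(a)/M(a)$. For $\mu=0$ this rationality is known; see \cite{EZ}. Since these points are Zariski dense,
\begin{equation}\label{dense}
D_{v,\mu}(a)\neq0\ \text{ for some $a$}\quad\Longleftrightarrow\quad\cD_{v,\mu}\neq0.
\end{equation}

\section{Proof of Theorem~\ref{thm-van}}\label{sec-van}

We argue by induction on $n$, as Cai does in the proof of his vanishing theorem.

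\begin{proof}[Proof of Theorem~\ref{thm-van}]
We show that $(v,\mu)$ is admissible if $\cD_{v,\mu}\neq0$. This is trivial for $n\leq1$. For $n\geq2$, choose a nonzero term $(i,\alpha,\beta)$ of \eqref{rec}. Since $z$ divides $Q_i$ for $i>1$,
\begin{equation}\label{first}
v_i-\mu_1=|\alpha|+|\beta|\geq\chi(i>1).
\end{equation}
By induction, the pair $(v',\mu'):=(v^{(i)}+\alpha,\mu^{[i]}-\beta)$ has an admissible permutation $\tau$, which we write as a word in the letters $[n]\setminus\{i\}$. Let $\sigma$ be the word $i$ followed by $\tau$. The condition on $b_1(\sigma)$ is \eqref{first}.

For $k\geq2$, put $I=\{\sigma(2),\dots,\sigma(k)\}$ and $J=\{\sigma(2),\dots,\sigma(k-1),m_k\}$. Then
\[
b_k(\sigma)=v_i-\mu_i+v(I)-\mu(J),\qquad b_{k-1}(\tau)=v'(I)-\mu'(J).
\]
If $i>1$, then $1\in J$, because either $1$ occurs before position $k$ or $m_k=1$. Hence $\mu^{[i]}(J)=\mu(J)+\mu_i-\mu_1$, and this is also true for $i=1$. By \eqref{first},
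\[
b_k(\sigma)-b_{k-1}(\tau)=v_i-\mu_1-\alpha(I)-\beta(J)\geq0.
\]
Position $k$ is terminal for $\sigma$ exactly when position $k-1$ is terminal for $\tau$. Thus $\sigma$ is admissible.
\end{proof}

To compare this with Theorem~\ref{thm-Zhou}, let $v\prec\lambda$, with the first difference in position $i$, and suppose that $\sigma$ is admissible. We have $v_j\leq\lambda_k$ whenever $k\leq i$ and $j>k$. This forces $\sigma(k)=k$ successively for $k=1,\dots,i$. But then $b_i(\sigma)=v_i-\lambda_i<0$. So $(v,\lambda)$ is not admissible.

\section{The limit $q\to\infty$}\label{sec-lim}

In this section we let $q$ tend to infinity while the $t_i$ stay fixed. This is a degeneration of Hall--Littlewood type; compare \cite[Chapters III and VI]{Mac95}. Put
\[
s_i:=1/t_i,\qquad\eps_i:=1-s_i.
\]

\begin{lem}\label{lem-lim}
The limit $\cE_{v,\mu}:=\lim_{q\to\infty}q^{|\mu|}t^{-v}\cD_{v,\mu}(t)$ exists. It satisfies the recursion \eqref{rec} with $Q_i$ replaced by $\widehat Q_i$, where
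\begin{align*}
\widehat Q_1&:=\prod_{l\neq1}\frac{1-s_1zy_l}{1-zy_l},\\
\widehat Q_i&:=\frac{\eps_iz(s_1y_1-u_1)}{(1-s_izy_1)(1-s_izu_1)}
\prod_{1<l<i}\frac{s_l-zu_l}{1-s_izu_l}\prod_{l\neq i}\frac{1-s_izy_l}{1-zy_l}\qquad\text{for $i>1$.}
\end{align*}
\end{lem}

\begin{proof}
The functions $q^{|\mu|}t^{-v}\cD_{v,\mu}$ satisfy \eqref{rec} once we multiply $Q_i$ by $(qs_i)^r$ and substitute
\[
z\mapsto s_iz,\qquad u_l\mapsto t_lu_l,\qquad y_l\mapsto qy_l.
\]
It suffices to show that the resulting series tends to $\widehat Q_i$ coefficientwise. When $A$ is held fixed in \eqref{qbin1},
\[
(z)_N\to1,\qquad(qz)_N\to\frac{1-Az}{1-z}.
\]
So the product over $l$ in \eqref{def-Q} tends to
\[
\prod_{l<i}\frac{1-t_lzu_l}{1-s_izu_l}\prod_{l\neq i}\frac{1-s_izy_l}{1-zy_l}.
\]
For $i=1$ we have $g_{1p}\to\chi(p=0)$ and $s_1^{r+p}(qT)_{r+p}/(qT_1)_{r+p}\to1$, which gives $\widehat Q_1$. For $i>1$ we have
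\[
g_{ip}\to(t_1u_1)^p,\qquad q\,(qs_i)^{r+p}\frac{(qT)_{r+p}}{(qT_i)_{r+p+1}}\to-\frac1{T_i}.
\]
Hence the factors in front of the product tend to
\[
\eps_i\,s_1\cdots s_{i-1}\frac{z(y_1-t_1u_1)}{(1-s_izy_1)(1-t_1zu_1)},
\]
which gives $\widehat Q_i$.
\end{proof}

For stable pairs this recursion can be solved. Let $w_1,\dots,w_{n-1}$ be variables, and put $w_{kl}:=w_kw_{k+1}\cdots w_{l-1}$ for $k\leq l$. For $\sigma\in\mathfrak S_n$ and $k<l$, define
\begin{equation}\label{def-pi}
\pi_{kl}:=
\begin{cases}
\dfrac{1-s_{\sigma(k)}w_{kl}}{1-w_{kl}}=1+\dfrac{\eps_{\sigma(k)}w_{kl}}{1-w_{kl}}&\text{if $\sigma(k)<\sigma(l)$,}\\[4mm]
\dfrac{s_{\sigma(l)}-w_{kl}}{1-w_{kl}}=1-\dfrac{\eps_{\sigma(l)}}{1-w_{kl}}&\text{if $\sigma(k)>\sigma(l)$.}
\end{cases}
\end{equation}
An \emph{arc} of $\sigma$ is an ordered pair of positions $(k,l)$ with $k<l$ such that the interval $[k,l]$ is not a block. Put
\begin{equation}\label{def-W}
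W_\sigma:=\prod_{[k,l]\text{ long block}}\frac{-\eps_{\sigma(l)}}{1-w_{kl}}
\prod_{k\text{ nonterminal}}\frac{\eps_{\sigma(k)}w_k}{1-s_{\sigma(k)}w_k}
\prod_{(k,l)\text{ arc}}\pi_{kl},
\end{equation}
viewed as a power series in $w_1,\dots,w_{n-1}$.

\begin{prop}\label{prop-W}
If $(v,\mu)$ is stable, then
\begin{equation}\label{e-W}
\cE_{v,\mu}=\sum_{\sigma\in\mathfrak S_n}\big[w_1^{b_1(\sigma)}\cdots w_{n-1}^{b_{n-1}(\sigma)}\big]W_\sigma.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem-lim} $n$ times, and let $\sigma(k)$ be the index deleted at step $k$. At this step the role of the index $1$ is played by $m_k$, and the entry of the current $\mu$ in place $m_k$ is used up. Say that this entry originates from $\mu_{j_k}$. By the definition of $\mu^{[i]}$ we have $j_1=1$, and $j_{k+1}$ equals $m_{k+1}$ if $k$ is terminal and $\sigma(k)$ otherwise. Hence
\begin{equation}\label{e-J}
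\{j_1,\dots,j_k\}=\{\sigma(1),\dots,\sigma(k-1),m_k\}.
\end{equation}

At step $k$ we choose a monomial of the series $\widehat Q$. For $l>k$, let $f_{kl}$ be its degree in $u_{\sigma(l)}$ plus its degree in the $y$-variable whose entry is used up at step $l$. By homogeneity its degree in $z$ is $\sum_{l>k}f_{kl}$, and the recursion requires this to equal $v_{\sigma(k)}-\mu_{j_k}+\sum_{h<k}f_{hk}$. Taking partial sums and using \eqref{e-J}, these requirements become
\begin{equation}\label{e-cut}
\sum_{h\leq k<l}f_{hl}=b_k(\sigma)\qquad\text{for $1\leq k\leq n$.}
\end{equation}
The equation for $k=n$ reads $0=0$.

The only other requirement is that no entry of $\mu$ becomes negative, and this follows from \eqref{e-cut}. Indeed, the entries only decrease. Put $m=m_k$ and $b_0(\sigma)=0$. The entry used up at step $k$ is then at least
\[
\mu_{j_k}-b_{k-1}(\sigma)=\mu_m-\sum_{j<k}\big(v_{\sigma(j)}-\mu_{\sigma(j)}\big)
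=v_m-\sum_{\substack{j\geq k\\ \sigma(j)\neq m}}\big(\mu_{\sigma(j)}-v_{\sigma(j)}\big),
\]
which is nonnegative by \eqref{stable}.

Therefore the contribution of $\sigma$ is the coefficient of $\prod_kw_k^{b_k(\sigma)}$ in a product of $n$ series. The $k$th series is obtained from $\widehat Q$ by putting $z=1$ and replacing both variables counted by $f_{kl}$ with $w_{kl}$. If $k$ is terminal, it is $\prod_{l>k}\pi_{kl}$. If $k$ is a nonterminal position of the block $[k_0,k_1]$, then $y_{m_k}$ is replaced with $w_k$ and $u_{m_k}$ with $w_{kk_1}$, and the series is
\[
\frac{\eps_{\sigma(k)}w_k}{1-s_{\sigma(k)}w_k}\cdot
\frac{s_{\sigma(k_1)}-w_{k+1,k_1}}{1-w_{kk_1}}\cdot\prod_{\substack{l>k\\ l\neq k_1}}\pi_{kl}.
\]
Since $w_{k_1k_1}=1$, the middle factors for $k_0\leq k<k_1$ multiply to
\[
\frac{-\eps_{\sigma(k_1)}}{1-w_{k_0k_1}}\prod_{k_0<k<k_1}\pi_{kk_1}.
\]
So the product of the $n$ series is $W_\sigma$.
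\end{proof}

\section{Proof of Theorem~\ref{thm-conv}}\label{sec-conv}

The right-hand side of \eqref{e-W} is a polynomial in $\eps_1,\dots,\eps_n$. In this section we compute one of its coefficients of lowest degree. Put $d:=v-\mu$.

A \emph{configuration} $C=(\sigma,E)$ consists of a permutation $\sigma$ and a set $E$ of its arcs. It stands for the term of $W_\sigma$ in which the second summand of \eqref{def-pi} is chosen for $(k,l)\in E$, and the summand $1$ for all other arcs. Its \emph{monomial} is
\[
\eps(C):=\prod_{k\text{ in a long block}}\eps_{\sigma(k)}\prod_{(k,l)\in E}\eps_{\min\{\sigma(k),\sigma(l)\}}.
\]
A \emph{flow} on $C$ is a family of integers $f_{kl}\geq\chi(\sigma(k)<\sigma(l))$, for $(k,l)\in E$, whose \emph{residuals}
\[
\rho_h:=b_h(\sigma)-\sum_{\substack{(k,l)\in E\\ k\leq h<l}}f_{kl}
\]
are zero for terminal $h$ and positive for nonterminal $h$. We call $C$ \emph{feasible} if it has a flow.

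The factors of \eqref{def-W} attached to a long block $[k_0,k_1]$ and to its nonterminal positions involve only $w_{k_0},\dots,w_{k_1-1}$, each with a positive exponent. Moreover, for positive integers $\rho_h$,
\[
\bigg[\prod_{k_0\leq h<k_1}w_h^{\rho_h}\bigg]\ \frac1{1-w_{k_0k_1}}\prod_{k_0\leq h<k_1}\frac{w_h}{1-w_h}=\min_{k_0\leq h<k_1}\rho_h.
\]
Hence a configuration which is not feasible contributes zero to \eqref{e-W}. A feasible one contributes
\begin{equation}\label{contrib}
(-1)^{\ell(\sigma)+\#\{(k,l)\in E\,\mid\,\sigma(k)>\sigma(l)\}}N(C)\,\eps(C)+\text{terms of higher degree in $\eps$},
\end{equation}
where
\[
N(C):=\sum_{\text{flows on }C}\ \prod_{[k_0,k_1]\text{ long block}}\ \min_{k_0\leq h<k_1}\rho_h>0.
\]

If $\sigma$ is admissible, then it belongs to a feasible configuration: take the arcs $(h,h+1)$ for which $h$ is terminal and $b_h(\sigma)>0$, with $f_{h,h+1}=b_h(\sigma)$.

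We compare monomials $\prod_i\eps_i^{\gamma_i}$ first by their degree and, in case of equality, by $\sum_ii\gamma_i$. A feasible configuration is \emph{minimal} if no feasible configuration has a smaller monomial. The \emph{graph} of $C$ is the multigraph whose vertices are the blocks, with one edge between the blocks of $k$ and $l$ for each $(k,l)\in E$. We call $C$ \emph{reduced} if every arc in $E$ starts at a terminal position and the graph of $C$ is a forest.

\begin{lem}\label{lem-red}
Every minimal configuration is reduced.
\end{lem}

\begin{proof}
Fix a flow on a minimal configuration. Suppose that $(k,l)\in E$ with $k$ nonterminal, and let $k_1$ be the last position of the block of $k$. If $l\leq k_1$ or $f_{kl}=0$, delete the arc. Otherwise replace it by $(k_1,l)$ with the same value of the flow, adding the two values if $(k_1,l)$ is already in $E$. In each case the residuals change only at nonterminal positions, and there they increase. So we still have a flow. The factor $\eps_{\min\{\sigma(k),\sigma(l)\}}$ of the monomial is either removed or replaced by $\eps_{\sigma(k_1)}$, and in the latter case $\sigma(k_1)<\min\{\sigma(k),\sigma(l)\}$. This contradicts minimality.

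Now let $B_1,\dots,B_p$ be the blocks of a connected component of the graph, from left to right. Let $\varphi_j$ be the sum of $f_{kl}$ over the arcs of this component with $k\leq\max B_j<l$. Replace all arcs of the component by the arcs $(\max B_j,\min B_{j+1})$ for which $\varphi_j>0$, and give them the values $\varphi_j$. The residuals can change only at nonterminal positions of $B_1,\dots,B_p$, and there they do not decrease. So the new configuration is feasible. Since the degree of $\eps(C)$ is minimal, the component had at most $p-1$ edges, and is a tree.
\end{proof}

For terminal $h$ we have $b_h(\sigma)=\sum_{k\leq h}d_{\sigma(k)}$. On a reduced configuration, the vanishing of the terminal residuals therefore says that
\begin{equation}\label{balance}
\sum_{(k,l)\in E,\ k\in B}f_{kl}-\sum_{(k,l)\in E,\ l\in B}f_{kl}=\sum_{k\in B}d_{\sigma(k)}\qquad\text{for every block $B$.}
\end{equation}
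When \eqref{balance} holds, the residual at a nonterminal position $h$ of the block $[k_0,k_1]$ is
\begin{equation}\label{local}
\rho_h=\sum_{k_0\leq k<h}d_{\sigma(k)}+v_{\sigma(h)}-\mu_{\sigma(k_1)}+\sum_{\substack{(k,l)\in E\\ k_0\leq l\leq h}}f_{kl}.
\end{equation}
As the graph is a forest, the system \eqref{balance} is solvable if and only if the sum of the $d_{\sigma(k)}$ over each component is zero. The solution is then unique, and $\pm f_{kl}$ is the sum of the $d_{\sigma(h)}$ over the part of the component on one side of the edge $(k,l)$.

\begin{lem}\label{lem-gen}
If $(v,\mu)$ is generic, then minimal configurations with the same monomial have the same number of long blocks.
\end{lem}

\begin{proof}
Let $C=(\sigma,E)$ be minimal, with $p$ blocks and $\kappa$ components. The long blocks contain $n-p+\ell(\sigma)$ positions, and $|E|=p-\kappa$. So
\[
\deg\eps(C)=n+\ell(\sigma)-\kappa,
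\]
and it suffices to show that $\eps(C)$ determines $\kappa$. By genericity, all values $i$ with $d_i\neq0$ lie in one component.

Consider a component on which $d$ vanishes. Its arcs would have $f_{kl}=0$, whereas an arc which starts at a terminal position has $f_{kl}>0$. So it is a single block. Suppose that this block is long. Break its word into one-letter words, reorder all the words by their last letters, and keep the arcs attached to the same values. The other words keep their relative order, and by \eqref{balance} and \eqref{local} the flow remains a flow. The degree of the monomial drops, which is impossible. Thus the component consists of one value $i$, with $d_i=0$ and $\eps_i\nmid\eps(C)$.

Conversely, a value $i$ with these two properties forms a block by itself, and no arc of $E$ starts there. By \eqref{balance} no arc of $E$ ends there either. Hence
\[
\kappa=\chi(d\neq0)+\#\{i\mid d_i=0,\ \eps_i\nmid\eps(C)\}.\qedhere
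\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}, parts (1) and (2)]
Let $(v,\mu)$ be admissible, and let $\eps^\gamma$ be the monomial of one of its minimal configurations.

The map \eqref{affine} multiplies $d$ and all $b_k(\sigma)$ by $K$. On a reduced configuration it therefore multiplies the solution of \eqref{balance}, and all the residuals, by $K$. So the set of feasible reduced configurations does not change, and $N(C)$ is multiplied by $K^{\ell(\sigma)}$. By Lemma~\ref{lem-red}, the set of minimal configurations does not change either.

In a reduced configuration every $(k,l)\in E$ satisfies $\sigma(k)<\sigma(l)$. If $(Kv+c,K\mu+c)$ is stable, Proposition~\ref{prop-W} and \eqref{contrib} now give
\begin{equation}\label{poly}
[\eps^\gamma]\,\cE_{Kv+c,K\mu+c}=\sum_{\substack{C=(\sigma,E)\text{ minimal}\\ \eps(C)=\eps^\gamma}}N(C)\,(-K)^{\ell(\sigma)},
\end{equation}
where $N(C)$ is computed for $(v,\mu)$. The sum is not empty and every $N(C)$ is positive. So the right-hand side is a nonzero polynomial in $K$, of degree at most $n/2$ and independent of $c$. If $K$ is not one of its roots, then $\cE_{Kv+c,K\mu+c}\neq0$, and hence $\cD_{Kv+c,K\mu+c}\neq0$. By \eqref{dense} this proves (1).

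If $(v,\mu)$ is generic, the polynomial \eqref{poly} has a single term by Lemma~\ref{lem-gen}. Taking $K=1$ and $c=0$ proves (2).
\end{proof}

For the last part of the theorem we expand at $q=0$ instead.

\begin{proof}[Proof of Theorem~\ref{thm-conv}, part (3)]
With the $t_i$ as indeterminates, expand by \eqref{qbin1} every factor of
\[
\Theta:=[x^vy^\mu]\prod_{i<j}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}
\prod_{j=1}^n\frac1{1-x_jy_j}\prod_{i,j=1}^n\frac1{(qx_iy_j)_{a_i}}.
\]
Only finitely many terms contribute to each power of $q$, so $\Theta\in\mathbb Z[t][[q]]$. At $t_i=q^{a_i}$ it becomes $q^{|\mu|}D_{v,\mu}(a)$.

It suffices to show that $\Theta\neq0$. Indeed, take the lexicographically least monomial of $\Theta$, comparing the exponents of $t_n,\dots,t_1,q$ in this order, and let $N$ exceed all its exponents. After the substitution $t_i=q^{N^i}$, this monomial is the only one of lowest degree.

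At $q=0$, the coefficient of $z^k$ in $(z)_{a_i}$ is $t_i^{k-1}(t_i-1)$ for $k\geq1$. This is positive for $t_i>1$. Suppose that the partial sums of $d$ are nonnegative. Then $x^d$ is a product of monomials $x_i/x_j$ with $i<j$, so
\[
[q^0]\Theta=[x^d]\prod_{i<j}\frac{1-x_i/x_j}{1-t_ix_i/x_j}
\]
is positive for $t_1,\dots,t_n>1$.

Suppose instead that $\mu_1=0$. Choose $c\geq0$ such that the partial sums of $d+ce_1-ce_n$ are nonnegative, and consider $[q^ct_1^{v_1+c}]\Theta$. For a contributing term, let $k$ be the total exponent of the monomials $qx_j/x_1$, so that $k\leq c$. The factors with subscript $a_1$ supply $x_1^{v_1+k}$, and hence at most the power $t_1^{v_1+k}$. Thus $k=c$. It follows that the remaining factors whose argument contains $q$ contribute $1$, that all coefficients are taken at $q=0$, and that those involving $t_1$ are replaced by their leading terms. So every contribution is positive for $t_2,\dots,t_n>1$. By the choice of $c$ there is at least one, which uses the monomial $(qx_n/x_1)^c$.
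\end{proof}

\section{Examples}\label{sec-ex}

For $n=3$, the conditions for a permutation to be admissible are as follows.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\sigma&\text{conditions}&\sigma&\text{conditions}\\ \hline
123&v_1\geq\mu_1,\ v_3\leq\mu_3&231&v_2>\mu_1,\ v_1<\mu_3\\
132&v_1\geq\mu_1,\ v_2<\mu_3&312&v_3>\mu_1,\ v_2\leq\mu_2\\
213&v_2>\mu_1,\ v_3\leq\mu_3&321&v_3>\mu_1,\ v_1<\mu_2
\end{array}
\]
For a partition $\lambda$, Theorem~\ref{thm-van} therefore gives three families of zeros which lie outside the range of Theorem~\ref{thm-Zhou}.

\begin{ex}\label{ex-3}
Let $n=3$ and $|v|=|\lambda|$. Then $D_{v,\lambda}(a)=0$ in each of the following cases:
\begin{enumerate}
\item $v_1>\lambda_1$, $\lambda_3\leq v_2\leq\lambda_1$ and $\lambda_3<v_3\leq\lambda_1$;
\item $v_2>\lambda_1$, $v_1\geq\lambda_3$ and $\lambda_3<v_3\leq\lambda_1$;
\item $v_3>\lambda_1$, $v_1\geq\lambda_2$ and $v_2>\lambda_2$, provided that such a $v$ exists.
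\end{enumerate}
\end{ex}

The third family is in fact empty, since there $|v|>\lambda_1+2\lambda_2\geq|\lambda|$. So every $v$ with $v_3>\lambda_1$ gives an admissible pair. For $\lambda=(4,3,0)$, the first two families contain $(5,0,2)$ and $(0,5,2)$, the two zeros found in \cite[Section 5]{Zhou}. The table shows that the other four rearrangements give admissible pairs.

The recursion also produces closed forms. If $i>1$ and $v_i=\mu_1+1$, then the $i$th term of \eqref{rec}, multiplied by $M(a)$, is
\begin{equation}\label{e-tight}
q^{a_{i+1}+\cdots+a_n}\qbinom{|a|+\mu_1}{a_i-1}
\Big(D_{v^{(i)},\mu^{[i]}-e_1}\big(a^{(i)}\big)-qD_{v^{(i)}+e_1,\mu^{[i]}}\big(a^{(i)}\big)\Big).
\end{equation}

\begin{ex}
Let $n\geq3$, let $\lambda$ be a partition with $\lambda_2>\lambda_3$, and let $v=(\lambda_2-1,\lambda_1+1,\lambda_3,\dots,\lambda_n)$. Then
\begin{multline*}
D_{v,\lambda}(a)=-q^{2(a_3+\cdots+a_n)+1}\qbinom{|a|+\lambda_1}{a_2-1}\qbinom{|a|-a_2+\lambda_2-1}{a_1-1}\\
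\times\prod_{i=3}^nq^{-\lambda_i}\qbinom{a_i+\cdots+a_n+\lambda_i}{a_i}.
\end{multline*}
\end{ex}

Here only $i=2$ contributes to \eqref{rec}, and both constant terms in \eqref{e-tight} are given by Theorem~\ref{thm-Zhou}. They combine by the rule $\qbinom{N}{k}-\qbinom{N-1}{k}=q^{N-k}\qbinom{N-1}{k-1}$. In particular this evaluates $D_{(2,5,0),(4,3,0)}(a)$, which was checked to be nonzero by computer in \cite{Zhou}.

Our last example shows that Cai's theorem does not carry over from $\widetilde D_{v,\lambda}(a)$ to $D_{v,\lambda}(a)$.

\begin{ex}\label{ex-dom}
The partition $(4,1,1)$ does not dominate $(3,3,0)$, but
\[
D_{(1,1,4),(3,3,0)}(1,1,1)=q^{-1}-q.
\]
\end{ex}

In this case only $i=3$ contributes, and \eqref{e-tight} equals $-qD_{(2,1),(0,3)}(1,1)$. Directly from \eqref{def-D},
\begin{align*}
D_{(2,1),(0,3)}(1,1)&=[x_1^2x_2]\,(1+q-x_1/x_2-qx_2/x_1)\,h_3(x_1,x_2,x_2/q)\\
&=(1+q)(1+q^{-1})-(1+q^{-1}+q^{-2})-q=1-q^{-2}.
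\end{align*}

\end{document}
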